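# Fréchet algebras and a problem of Żelazko

Claude

*Autonomous unpublished manuscript*

Żelazko asked whether there is an infinite-dimensional topological algebra with only trivial closed subalgebras; see [12] and [10]. Our algebras are complex and associative, and multiplication is jointly continuous. The *trivial* subalgebras are $\{0\}$, the whole algebra and, if there is an identity, $\mathbb C1$. A *$B_0$-algebra* is a complete metrizable locally convex algebra. It is a *Fréchet algebra* if its topology can be given by submultiplicative seminorms. Write $\mathcal P$ for the set of polynomials without constant term, and call $a$ a *generator* of a topological algebra if $\{p(a):p\in\mathcal P\}$ is dense in it. The question is then whether every element other than $0$, or other than a scalar in the unital case, can be a generator.

Żelazko [12] found an example with separately continuous multiplication. Read [10] then found normed examples, but these are incomplete, and the elements added in a completion need not be generators. To our knowledge no complete example with jointly continuous multiplication has been published.

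In the unital case even a weaker question, Żelazko's closed ideal problem for $B_0$-algebras, appears to have remained open. Must an infinite-dimensional commutative unital $B_0$-algebra have a closed ideal other than $\{0\}$ and itself? Atzmon [4] constructed a complete commutative unital locally convex algebra without such ideals, but it is not metrizable. For background and related problems see [1].

We answer both questions.

**Main Theorem.**

(a) *There is an infinite-dimensional commutative Fréchet algebra $A$ in which every non-zero element is a generator. Its only closed subalgebras are $\{0\}$ and $A$.*

(b) *There is an infinite-dimensional commutative unital $B_0$-algebra $A$ in which every non-scalar element is a generator. Its only closed subalgebras are $\{0\}$, $\mathbb C1$ and $A$, and its only closed ideals are $\{0\}$ and $A$.*

*Both algebras are Schwartz spaces, and in particular are reflexive.*

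The algebra in (b) cannot be a Fréchet algebra, since a commutative unital Fréchet algebra has a continuous character. We do not decide whether the algebra in (a) can be a Banach algebra; our method needs infinitely many norms.

The method has features in common with Peck's work [8] on Klee's problem. Peck builds a vector topology level by level. His $n$th neighborhood may use $2^{j-n}$ terms from level $j$. Each level is chosen after the contribution of the earlier ones has been confined to a compact set, and each task is returned to infinitely often. In this way he puts every vector into the convex hull of every neighborhood. We borrow some of this bookkeeping, with polynomials in place of convex combinations. We intersect the levels instead of adding them, so that the topology becomes stronger rather than weaker.

The resulting spaces of rapidly approximable elements resemble Bernstein's quasi-analytic classes. Splitting a vector into a head, treated by compactness, and a negligible tail is familiar from work on invariant subspaces [3], [9].

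We first describe the topologies to be used.

**Notation.** Let $B$ be a commutative $B_0$-algebra whose topology is given by norms $|\cdot|_1\le|\cdot|_2\le\cdots$. Assume that for all $n$ and $k$ there is a constant $C_{n,k}$ with

$$|f_1\cdots f_k|_n\le C_{n,k}\,|f_1|_{n+1}\cdots|f_k|_{n+1}\qquad(f_1,\dots,f_k\in B).\tag{1}$$

After multiplying the norms by increasing constants if necessary, we take $C_{n,2}=1$. Let $\{0\}=Q_0\subset Q_1\subset\cdots$ be compact absolutely convex subsets of $B$ with

$$Q_i+Q_i\subset Q_{i+1},\qquad Q_iQ_i\subset Q_{i+1}.\tag{2}$$

Their union $V$ is a subalgebra of $B$. By the *Banach case* we mean that all the $|\cdot|_n$ are one submultiplicative norm and that $Q_iQ_i\subset Q_i$ for all $i$.

**Definition.** Suppose that $k_1\le k_2\le\cdots$ are integers with $k_j\ge j$, and that $\varepsilon_{j,n}$, $1\le n\le j$, are positive numbers with

$$\varepsilon_{1,1}=\tfrac14,\qquad \varepsilon_{j,1}\le2^{-j}\varepsilon_{j-1,j-1},\qquad \varepsilon_{j,n+1}\le2^{-j}\varepsilon_{j,n}.\tag{3}$$

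Thus the $\varepsilon_{j,n}$ decrease in the lexicographic order of $(j,n)$. For $n\le j$ put

$$P_{j,n}=Q_{(j-n)k_j},\qquad W_{j,n}=\{f\in B:\ |f-g|_n\le\varepsilon_{j,n}\text{ for some }g\in P_{j,n}\}.$$

Let $U_n=\bigcap_{j\ge n}W_{j,n}$. Finally, let $A$ be the set of $f\in B$ such that, for each $n$, we have $f\in W_{j,n}$ for all sufficiently large $j$.

**Lemma 1.** *$A$ is a subalgebra of $B$ containing $V$. The sets $U_n\cap A$ form a neighborhood base at $0$ for a topology in which $A$ is a $B_0$-algebra and a Schwartz space, and in which $V$ is dense. In the Banach case $A$ is a Fréchet algebra.*

*Proof.* Each $W_{j,n}$ is an absolutely convex neighborhood of $0$ in $B$. It is closed because $P_{j,n}$ is compact. From (2), (3) and $k_j\ge j$,

$$2^jW_{j,n+1}\subset W_{j,n}\qquad(j>n).\tag{4}$$

Hence $A$ is a linear subspace. It contains $V$, since $(j-n)k_j\to\infty$ as $j\to\infty$. Since $P_{n,n}=\{0\}$, we have

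$$W_{n,n}=\{f:|f|_n\le\varepsilon_{n,n}\}.\tag{5}$$

By (3), (4) and (5), $U_{n+1}+U_{n+1}\subset U_n$. An element of $A$ lies in all but finitely many of the sets whose intersection is $U_n$, so it is absorbed by $U_n$. The sets $U_n\cap A$ therefore define a locally convex topology on $A$. By (5) it is stronger than the topology of $B$, so it is Hausdorff and metrizable.

Let $(f_m)$ be a Cauchy sequence in $A$, and let $f$ be its limit in $B$. Fix $n$. Since $U_{n+1}$ is closed in $B$, we have $f-f_m\in U_{n+1}$ for all large $m$. Using one such $m$, we get

$$f\in W_{j,n+1}+W_{j,n+1}\subset W_{j,n}$$

for all large $j$. Thus $f\in A$ and $f_m\to f$ in $A$, so $A$ is complete.

Next let $j>n$ and $f,f'\in W_{j,n+1}$. Write $f=g+h$ and $f'=g'+h'$, with $g,g'\in P_{j,n+1}$ and $|h|_{n+1},|h'|_{n+1}\le\varepsilon_{j,n+1}$. Then $gg'\in P_{j,n}$, and

$$|ff'-gg'|_n=|hf'+fh'-hh'|_n\le\big(|f|_{n+1}+|f'|_{n+1}+\tfrac14\big)\varepsilon_{j,n+1}.\tag{6}$$

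For fixed $f,f'\in A$ the right side is at most $\varepsilon_{j,n}$ when $j$ is large. So $A$ is an algebra.

If $f,f'\in U_{n+1}$, the factor in parentheses is at most $3/4$, so $ff'\in W_{j,n}$ for every $j>n$. Also $|ff'|_n\le\varepsilon_{n+1,n+1}^2\le\varepsilon_{n,n}$. Hence $U_{n+1}U_{n+1}\subset U_n$, and multiplication is continuous. In the Banach case the same calculation works with $n$ in place of $n+1$ and gives $U_nU_n\subset U_n$. The gauges of the sets $U_n\cap A$ are then submultiplicative.

For density, suppose that $j>n$ and that $f\in W_{l,n+1}$ for all $l\ge j$. Choose $g\in P_{j,n+1}$ with $|f-g|_{n+1}\le\varepsilon_{j,n+1}$. If $n\le l\le j$, then $|f-g|_n\le2^{-j}\varepsilon_{l,n}$. If $l>j$, then $g\in P_{l,n+1}$, so by (4)

$$f-g\in W_{l,n+1}+W_{l,n+1}\subset2^{-j}W_{l,n}.$$

Together these give

$$f-g\in2^{-j}U_n.\tag{7}$$

This applies to each $f\in A$ once $j$ is large, so $V$ is dense.

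Finally, the topologies of $A$ and $B$ agree on each $Q_i$, because for fixed $n$ the set $Q_i-Q_i$ lies in all but finitely many $W_{j,n}$. So each $Q_i$ is compact in $A$. By (7),

$$U_{n+1}\cap A\subset P_{j,n+1}+2^{-j}(U_n\cap A)\qquad(j>n).$$

Thus $U_{n+1}\cap A$ is totally bounded for the gauge of $U_n\cap A$, and $A$ is a Schwartz space. ∎

The next lemma will let us choose the $k_j$ and $\varepsilon_{j,n}$ to accommodate any finite set of polynomials.

**Lemma 2.** *Let $p\in\mathcal P$.*

(i) *There is $k$ such that $p(Q_i)\subset Q_{i+k}$ for every $i$.*

(ii) *Given $n$ and $R$, there is $C$ such that $|p(f)-p(g)|_n\le C|f-g|_{n+1}$ whenever $|f|_{n+1},|g|_{n+1}\le R$.*

*Proof.* Let $p(z)=\sum_{m=1}^dc_mz^m$, and take a positive integer $r$ with $\sum|c_m|\le2^r$. If $g\in Q_i$, then $g,\dots,g^d\in Q_{i+d}$. Hence $p(g)\in2^rQ_{i+d}\subset Q_{i+d+r}$. For (ii), apply (1) to the identity $f^m-g^m=\sum_{i<m}(f-g)f^ig^{m-1-i}$. ∎

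We now need incomplete algebras $V$ to start from. For part (a) the sets $Q_i$ must be closed under products, so we work with convergent power series in a suitable element.

**Definition.** An element $x$ of a commutative unital Banach algebra is *thin* if its spectrum is $\{0\}$ and, for each $0<\theta<\pi$, the function $\lambda(\lambda-x)^{-1}$ is bounded on $\{\lambda\ne0:\theta\le|\arg\lambda|\le\pi\}$.

In other words, $x$ is quasinilpotent and sectorial of angle zero. Only small $\lambda$ need be checked. We write $[x]$ for the closure of $\{p(x):p\in\mathcal P\}$. Formula (8) below is a case of Balakrishnan's formula for fractional powers [5]; we include a proof.

**Lemma 3.** *Let $x$ be thin, and let $f\ne0$ be a power series with positive radius of convergence and $f(0)=0$. Then $x\in[f(x)]$.*

*Proof.* Write $f=cg^k$, where $c\ne0$, $k\ge1$ and $g(z)=z+\cdots$ converges near $0$. Let $h(z)=\sum_{m\ge1}h_mz^m$ be the inverse of $g$ under composition, and put $y=g(x)$. By the holomorphic functional calculus, $y$ is quasinilpotent, $f(x)=cy^k$ and $x=h(y)\in[y]$. It is therefore enough to show that $y\in[y^k]$, and we may assume $k\ge2$.

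First, $y$ is thin. For small $\lambda$,

$$h(\lambda)-x=(\lambda-y)D(\lambda),\qquad D(\lambda)=\sum_{m\ge1}h_m\sum_{i<m}\lambda^iy^{m-1-i}.$$

Since $\|y^i\|^{1/i}\to0$, the function $D$ is bounded near $0$. Now

$$(\lambda-y)^{-1}=D(\lambda)(h(\lambda)-x)^{-1},$$

and $h(\lambda)/\lambda\to1$ as $\lambda\to0$. The bound for $y$ with angle $\theta$ thus follows from the bound for $x$ with angle $\theta/2$.

We claim that

$$\lim_{R\to\infty}\int_0^Ry^k(r^k+y^k)^{-1}\,dr=\gamma y,\qquad\text{where }\gamma=\int_0^\infty\frac{dr}{1+r^k}>0.\tag{8}$$

Put $\Psi(\lambda)=y(y-\lambda)^{-1}=1-\lambda(\lambda-y)^{-1}$. This function is holomorphic off $[0,\infty)$ and bounded outside each sector about that ray. At infinity it equals $-y/\lambda+O(|\lambda|^{-2})$. Let $e^{i\varphi_1},\dots,e^{i\varphi_k}$ be the $k$th roots of $-1$, with $0<\varphi_m<2\pi$. Partial fractions give

$$y^k(r^k+y^k)^{-1}=\frac1k\sum_{m=1}^k\Psi(re^{i\varphi_m}).$$

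Apply Cauchy's theorem to the sector of radius $R$ between the arguments $\pi$ and $\varphi_m$. The vertex contributes nothing, since $\Psi$ is bounded there. We obtain

$$\int_0^R\Psi(re^{i\varphi_m})\,dr=e^{-i\varphi_m}\Big(\int_0^{-R}\Psi(\lambda)\,d\lambda-i(\varphi_m-\pi)y\Big)+O(1/R).$$

Since $\sum_me^{-i\varphi_m}=0$, the integrals along the negative axis cancel when we sum over $m$. So the limit in (8) exists and equals $y$ times a constant depending only on $k$. The same calculation applies with the number $1$ in place of $y$, and this identifies the constant as $\gamma$.

For each $r>0$, the Neumann series shows that the integrand in (8) lies in $[y^k]$. Hence $y\in[y^k]$. ∎

**Lemma 4.** *There are $B$ and $(Q_i)$, in the Banach case, such that $V$ is infinite-dimensional and every non-zero element of $V$ is a generator of $V$ in the topology of $B$.*

*Proof.* Let $H$ be the algebra of functions continuous on $\{\operatorname{Re}s\ge0\}\cup\{\infty\}$ and holomorphic on $\operatorname{Re}s>0$, with the supremum norm. It is a copy of the disc algebra, so its characters are the point evaluations. Let $H_0$ be the ideal of functions vanishing at $\infty$. By the maximum principle, multiplication by $e^{-s}$ is an isometry of $H_0$ into itself. Thus $J=e^{-s}H_0$ is a closed ideal of $H$. We take for $B$ the familiar quotient $H/J$, and let $t\in B$ be the class of

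$$\tau(s)=\frac1{\log(s+2)}.$$

Since $e^{-s}/(1+s)\in J$, the only character vanishing on $J$ is evaluation at $\infty$. So $t$ has spectrum $\{0\}$. It is not nilpotent, because $e^s\tau(s)^m$ is unbounded on the positive axis for each $m$. Its powers are therefore linearly independent.

Every value $w$ of $\tau$ satisfies $\operatorname{Re}w\ge0$ and $|\operatorname{Im}w|\le\frac\pi2|w|^2$. Given $\theta$, choose $\delta>0$ so that the values with $0<|w|\le2\delta$ have $|\arg w|\le\theta/2$. If $0<|\lambda|\le\delta$ and $|\arg\lambda|\ge\theta$, then $|\lambda-w|\ge|\lambda|\sin(\theta/2)$ for every value $w$ of $\tau$. Hence

$$\|\lambda(\lambda-t)^{-1}\|\le\|\lambda(\lambda-\tau)^{-1}\|_\infty\le1/\sin(\theta/2),$$

and $t$ is thin.

For $i\ge1$ put

$$Q_i=\Big\{\sum_{m\ge1}c_mt^m:\ \sum_{m\ge1}|c_m|2^{-im}\le1\Big\}.$$

This is the closed absolutely convex hull of the null sequence $(2^{im}t^m)_m$, so it is compact. Clearly $Q_iQ_i\subset Q_i$ and $2Q_i\subset Q_{i+1}$. The union $V$ consists of the elements $f(t)$, where $f$ converges near $0$ and $f(0)=0$. If $f(t)\ne0$, then $[f(t)]$ contains $t$ by Lemma 3, and so contains $V$. ∎

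For part (b) we use a variant of Arens's algebra $L^\omega$ [2], together with two classical facts. The first is that there is a Cantor set of real numbers which is algebraically independent over $\mathbb Q$ [7]. The second is Lavrentiev's theorem: if a compact set $L\subset\mathbb C$ has empty interior and connected complement, then the polynomials are uniformly dense in $C(L)$ (see [11, Theorem 20.5]).

**Lemma 5.** *There are a unital $B$ and sets $(Q_i)$, satisfying (1) and (2), such that $V$ is infinite-dimensional, $1\in V$, and every non-scalar element of $V$ is a generator of $V$ in the topology of $B$.*

*Proof.* Let $Z\subset\mathbb R$ be an algebraically independent Cantor set. Passing to a Cantor subset, we may assume that it has Lebesgue measure zero. Let $\mu$ be a non-atomic Borel probability measure on $Z$. Let $B$ consist of the classes of measurable functions for which all the norms

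$$|f|_n=\sup_{q\ge1}\ \exp(-q^{1/n})\,\|f\|_{L_q(\mu)}$$

are finite. These norms increase with $n$, and $B$ is complete because each $L_q(\mu)$ is. Hölder's inequality gives

$$\|f_1\cdots f_k\|_{L_q}\le\exp\big(k(kq)^{1/(n+1)}\big)\,|f_1|_{n+1}\cdots|f_k|_{n+1}.$$

Since $k(kq)^{1/(n+1)}-q^{1/n}$ is bounded above in $q$, (1) follows. Note also that a uniformly bounded sequence which converges almost everywhere converges in $B$. Indeed, it converges in each $L_q$, and $\exp(-q^{1/n})\to0$ as $q\to\infty$.

For $i\ge1$ let $Q_i$ be the set of polynomial functions of degree at most $2^i$ whose coefficients have absolute sum at most $2^{2^i}$. Then (2) holds, and $V$ is the infinite-dimensional algebra of all polynomial functions on $Z$.

Let $g\in V$ have degree $d\ge1$. Suppose that $x_1,y_1,\dots,x_m,y_m$ are distinct points of $Z$ with $g(x_i)=g(y_i)$ for each $i$. Each $y_i$ is algebraic over the field generated by $x_i$ and the $d+1$ coefficients of $g$. Comparing transcendence degrees gives $2m\le m+d+1$, so $m\le d+1$. Remove from $Z$ a maximal family of such pairs, and also the zeros of $g$. We are left with a cofinite set $Z'\subset Z$ on which $g$ is one-to-one and does not vanish.

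The compact set $L=g(Z)\cup\{0\}$ has null projections on both axes, because $g$ is Lipschitz on $Z$. So the horizontal and vertical lines missing $L$ have a union which is connected and dense in the plane. Hence $L$ has empty interior and connected complement.

Now let $v\in V$, and let $(Z_m)$ be an increasing sequence of compact sets with union $Z'$. By Tietze's theorem there is $\phi_m\in C(L)$ such that

$$\phi_m(0)=0,\qquad \phi_m\circ g=v\ \text{ on }Z_m,\qquad |\phi_m|\le\max_Z|v|.$$

By Lavrentiev's theorem there is a polynomial $p_m$ with $|p_m-\phi_m|\le1/m$ on $L$. Since $\phi_m(0)=0$, we can take $p_m\in\mathcal P$. Then $p_m(g)\to v$ boundedly and almost everywhere, hence in $B$. ∎

*Proof of Main Theorem.* For (a), take $B$ and $(Q_i)$ from Lemma 4 and put $S=\{0\}$. For (b), take them from Lemma 5 and put $S=\mathbb C1$. In either case,

$$\text{every element of }V\setminus S\text{ is a generator of }V\text{ in the topology of }B.\tag{9}$$

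Let $d(f,S)$ denote distance in the norm $|\cdot|_1$. It is positive when $f\notin S$. We shall choose the $k_j$ and $\varepsilon_{j,n}$ so that every element of $A\setminus S$ is a generator of the algebra $A$ of Lemma 1. Along with them we choose finite sets $G_j\subset\mathcal P$.

Fix a sequence $(n_j)_{j\ge2}$, with $1\le n_j<j$, which takes each positive integer value infinitely often. Put $k_1=1$, $\varepsilon_{1,1}=1/4$ and $G_1=\emptyset$. Let $j\ge2$, and suppose that the choices at all earlier levels have been made.

By Lemma 2(i), choose $k_j\ge\max(j,k_{j-1})$ so that $p(Q_i)\subset Q_{i+k_j-1}$ for all $i$ and all $p\in G_1\cup\dots\cup G_{j-1}$. For these $p$,

$$p(g)-v\in P_{j,n}\qquad(n<j,\ g\in P_{j,n+1},\ v\in Q_{j-1}),\tag{10}$$

since both $p(g)$ and $v$ lie in $Q_{(j-n)k_j-1}$.

Put $\varepsilon_{j,1}=2^{-j}\varepsilon_{j-1,j-1}$. We choose $\varepsilon_{j,2},\dots,\varepsilon_{j,j}$ in turn. Suppose that $n<j$ and that $\varepsilon_{j,n}$ is known.

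If $n=n_j$, we first define $G_j$. The set

$$K_j=\{g\in P_{j,n+1}:\ d(g,S)\ge1/j\}$$

is a compact subset of $V\setminus S$. By (9), for each pair $(g,v)\in K_j\times Q_j$ there is $p\in\mathcal P$ with

$$|p(g)-v|_n<\tfrac12\varepsilon_{j,n}.\tag{11}$$

For fixed $p$ this is an open condition on $(g,v)$. By compactness there is a finite set $G_j\subset\mathcal P$ containing such a $p$ for every pair.

Now, whether or not $n=n_j$, use Lemma 2(ii) to choose $0<\varepsilon_{j,n+1}\le2^{-j}\varepsilon_{j,n}$ so that

$$|p(f)-p(g)|_n\le\tfrac12\varepsilon_{j,n}\quad\text{whenever }|f|_{n+1}\le j\text{ and }|f-g|_{n+1}\le\varepsilon_{j,n+1}.\tag{12}$$

We require (12) for all $p\in G_1\cup\dots\cup G_{j-1}$ and, if $n=n_j$, also for all $p\in G_j$. This completes level $j$. Condition (3) holds, so Lemma 1 applies.

Let $a\in A\setminus S$, let $v\in V$, and fix $n$. We shall find $p\in\mathcal P$ with $p(a)-v\in U_n$. Choose $j$ with $n_j=n$, so large that

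$$v\in Q_j,\qquad|a|_{n+1}\le j,\qquad d(a,S)\ge2/j,\qquad a\in W_{l,n+1}\ \text{ for all }l\ge j.$$

For each $l\ge j$ pick $g_l\in P_{l,n+1}$ with $|a-g_l|_{n+1}\le\varepsilon_{l,n+1}$. Since $\varepsilon_{j,n+1}\le1/j$, we have $g_j\in K_j$. Take $p\in G_j$ satisfying (11) for the pair $(g_j,v)$. By (11) and (12),

$$|p(a)-v|_n\le|p(a)-p(g_j)|_n+|p(g_j)-v|_n<\varepsilon_{j,n}.$$

For $n\le l\le j$ we have $\varepsilon_{j,n}\le\varepsilon_{l,n}$ and $0\in P_{l,n}$. So $p(a)-v\in W_{l,n}$ for these $l$.

If $l>j$, then $p\in G_1\cup\dots\cup G_{l-1}$ and $v\in Q_{l-1}$. Conditions (10) and (12) at level $l$ give

$$p(g_l)-v\in P_{l,n},\qquad|p(a)-p(g_l)|_n\le\varepsilon_{l,n}.$$

Again $p(a)-v\in W_{l,n}$. Therefore $p(a)-v\in U_n$.

Since $V$ is dense in $A$, this shows that $a$ is a generator of $A$. So a closed subalgebra either is contained in $S$ or equals $A$. In case (b) a non-zero closed ideal, being a closed subalgebra, contains $1$ and so equals $A$. The algebra $A$ is infinite-dimensional because it contains $V$, and its remaining properties are given by Lemma 1. ∎

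Gallardo-Gutiérrez and Read [6] constructed an operator $T$ on $\ell_1$ such that $f(T)$ has no non-trivial closed invariant subspace for any non-constant analytic germ $f$. On a Fréchet space we obtain this for the whole commutant.

**Corollary.** *There is a non-scalar continuous operator $T$ on an infinite-dimensional Fréchet–Schwartz space such that no non-scalar continuous operator commuting with $T$ has a non-trivial closed invariant subspace.*

*Proof.* Let $A$ be as in (b), and let $T$ be multiplication by a non-scalar element $a$. If $R$ commutes with $T$, then $R(p(a))=p(a)R(1)$ for all $p\in\mathcal P$. By density, $R$ is multiplication by $b=R(1)$. If $R$ is not scalar, then $b$ is a generator. A closed subspace invariant under $R$ is then an ideal, so it is $\{0\}$ or $A$. ∎

The induction also works without scalars. We record one instance, for which we make no claim of priority.

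**Theorem.** *There is an infinite abelian Polish group in which the positive multiples of every non-zero element are dense. In particular, its only closed subgroups are $\{0\}$ and the whole group.*

*Proof.* Let $B=\mathbb R/\mathbb Z$, and for every $n$ let $|x|_n$ be the distance from $x$ to $0$. Fix an irrational $\alpha$, and put

$$Q_i=\{m\alpha:|m|<2^i\},\qquad V=\mathbb Z\alpha,\qquad S=\{0\}.$$

Let $\mathcal P$ now consist of the maps $x\mapsto mx$, $m\ge1$. Define $W_{j,n}$, $U_n$ and $A$ as before.

The sets $W_{j,n}$ are closed and symmetric, and

$$W_{j,n+1}+W_{j,n+1}\subset W_{j,n},\qquad U_{n+1}+U_{n+1}\subset U_n.$$

So $A$ is a group containing $V$, and the $U_n\cap A$ define a metrizable group topology on it, stronger than that of $B$. The proofs of completeness and density in Lemma 1 apply with the factors $2^{-j}$ omitted. Since $V$ is countable, $A$ is Polish.

Both parts of Lemma 2 are immediate for the maps $x\mapsto mx$. Condition (9) holds because the positive multiples of an irrational number are dense modulo $1$. Beyond these facts, the induction and verification in the proof of the Main Theorem use only compactness, the triangle inequality and $Q_i-Q_i\subset Q_{i+1}$. They give, for all $a\in A\setminus\{0\}$, $v\in V$ and $n$, an integer $m\ge1$ with $ma-v\in U_n$. ∎
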